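\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\dconv}{\stackrel{\mathrm d}{\rightarrow}}
\newcommand{\Pconv}{\stackrel{\mathbb P}{\rightarrow}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\tX}{\widetilde{\mathbf X}}
\newcommand{\DGa}{\Delta^{\alpha}_{(i)}/G/1}

\title{Big jobs, early or late:\\ From moment conditions to domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\DGa$ queue each of $n$ customers arrives once, at a rate proportional to the power $\alpha$ of its service requirement $S$. Bet, van der Hofstad and van Leeuwaarden proved that for $\alpha\in[0,1]$ and $\E[S^{2+\alpha}]<\infty$ the critical queue converges to a reflected Brownian motion with parabolic drift. We show that, for every real $\alpha$ and a positive head start, the queue is tight on their scale if and only if $S^{\alpha}$, $S^{2+\alpha}$ and $S^{1+2\alpha}$ are integrable, and that it then converges to this diffusion. Next we allow other scales and an arbitrary joint law of rate and service time, with uniformly integrable rates. We give a necessary and sufficient condition for convergence and determine every possible limit. For the $\DGa$ queue with finite arrival rate, we deduce that a critical scaling limit exists if and only if two truncated moments of $S$ vary regularly. The limit is then the reflection either of a stable process with a power drift or of a randomly thinned L\'evy process.
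\end{abstract}

\section{Introduction}
This paper is about a single server that is visited once by each of $n$ customers. The customers arrive at independent exponential times, and the rate of a customer's clock may depend on the work that it brings. The leading example is the $\DGa$ queue of Bet, van der Hofstad and van Leeuwaarden \cite{BHL20}, in which a job of size $S$ has rate proportional to $S^\alpha$. Big jobs tend to come early if $\alpha>0$ and late if $\alpha<0$.

The main theorem of \cite{BHL20} concerns the regime in which work initially arrives as fast as it is served. If $\alpha\in[0,1]$ and $\E[S^{2+\alpha}]<\infty$, then the queue has size of order $n^{1/3}$ during the first $O(n^{2/3})$ services, and it converges to a reflected Brownian motion with parabolic drift. The parabola records the depletion of the pool, as it does in Aldous' theorem on the critical random graph \cite{Ald97}.

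More is known at the two ends of the interval. For $\alpha=0$ the diffusion limit is due to \cite{BHL19}, and it was extended to non-exponential clocks in \cite{Bet20}. Service times with a regularly varying tail of index in $(1,2)$ then lead to a stable process with parabolic drift \cite{BHL17}. For $\alpha=1$ the queue explores a rank-one random graph. A finite third moment gives the Brownian limit \cite{BhHL10}, and power-law weights with infinite third moment give a thinned L\'evy process \cite{BhHL12}. Related limits with independent increments occur for the configuration model with i.i.d.\ degrees \cite{CKG23,Jos14}. For $\alpha=1$ and deterministic weights there is also a description of all the limits, through the multiplicative coalescent \cite{AL98} and through a LIFO queue \cite{BDW21}. In that theory the rate of a customer is proportional to its size, which is what makes the graph undirected.

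We ask exactly when the queue has a scaling limit, and which limits are possible, when rate and size are neither independent nor proportional. There are three answers. On the scale of \cite{BHL20}, three moment conditions are necessary and sufficient, for every joint law and so for every $\alpha\in\mathbb R$. On a general scale, with no assumption on the service times, convergence of the queue is equivalent to convergence of one explicit function of two variables, and the limits are given by a formula of L\'evy--Khintchine type. Finally, for the $\DGa$ queue with a fixed service distribution, we find the critical limits and their domains of attraction.

Section \ref{sec:model} contains the model and the results. Section \ref{sec:overview} explains the method and collects the tools, and Section \ref{sec:proofs} gives the proofs. In Section \ref{sec:conclusion} we discuss what remains open.

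\section{Model description}\label{sec:model}
Customer $i\in\{1,\dots,n\}$ has a rate $R_i$ and a service time $D_i$. The pairs $(R_i,D_i)$ are i.i.d.\ copies of a vector $(R,D)$ in $(0,\infty)^2$, whose law may depend on $n$. Customer $i$ arrives at time $T_i=nE_i/R_i$, where the $E_i$ are i.i.d.\ standard exponential variables, independent of the pairs. We write $0=T_{(0)}<T_{(1)}<\dots<T_{(n)}$ for the ordered arrival times. All probabilities are taken over both the pairs and the clocks.

Customers are served at unit speed in order of arrival. To create a head start, the server opens at time $T_{(q_n+1)}$, so that $q_n$ customers are waiting when the first service begins. Let $Q_n(k)$ be the number waiting when service $k+1$ begins, and put $Q_n(k)=0$ for $k\ge n$. Then
\begin{equation}
Q_n(0)=q_n,\qquad Q_n(k)=(Q_n(k-1)+A_n(k)-1)^+,
\end{equation}
where $A_n(k)$ counts the arrivals during service $k$. This is the embedded queue of \cite{BHL20}. The $\DGa$ queue is the case $R=S^\alpha$, $D=\lambda_nS$. The initial traffic intensity is $\rho_n=\E[RD]$. Replacing $(R,D)$ by $(R/C,CD)$ changes the unit of time and leaves $Q_n$ unchanged. Hence we may take $\E[R]=1$ whenever $\E[R]<\infty$.

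Throughout, $a_n,b_n\to\infty$ are sequences with $a_n+b_n=o(n)$, and
\begin{equation}
\bQ_n(t)=Q_n(\lfloor b_nt\rfloor)/a_n,\qquad q_n/a_n\to q\in[0,\infty).
\end{equation}
Tightness and convergence of processes refer to the space $\mathcal D$ of c\`adl\`ag functions on $[0,\infty)$ with the $J_1$ topology. The reflection map is $\phi(x)(t)=x(t)-\min\{0,\inf_{t'\le t}x(t')\}$.

\begin{remark}[A directed random graph]\label{rem:graph}
Draw an arc from $i$ to $j$ with probability $1-\exp(-D_iR_j/n)$, independently given the pairs. By lack of memory, this is the probability that $j$, if still in the pool, arrives during the service of $i$. The queue is thus a breadth-first exploration of this graph, and the first busy period consists of the vertices reachable from the initial customers.
\end{remark}

\subsection{The diffusive scaling limit}
First let $(R,S)$ have a fixed law on $(0,\infty)^2$ with $\E[RS]<\infty$. Take $D=\lambda_nS$ and impose the heavy-traffic condition
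\begin{equation}\label{eq:crit}
\rho_n=\lambda_n\E[RS]=1+\beta n^{-1/3}+o(n^{-1/3}),\qquad\beta\in\mathbb R.
\end{equation}

\begin{theorem}[Sharp condition for the diffusion limit]\label{th:diff}
Assume \eqref{eq:crit}, and let $a_n=n^{1/3}$ and $b_n=n^{2/3}$. If
\begin{equation}\label{eq:moments}
\E[R]+\E[RS^2]+\E[R^2S]<\infty,
\end{equation}
then $\bQ_n\dconv\phi(W)$, where, with $\lambda=1/\E[RS]$ and $B$ a standard Brownian motion,
\begin{equation}\label{eq:W}
W(t)=q+\beta t-\lambda\frac{\E[R^2S]}{2\E[R]}\,t^2+\lambda\sqrt{\E[R]\,\E[RS^2]}\,B(t).
\end{equation}
If $q>0$ and \eqref{eq:moments} fails, then $(\bQ_n)$ is not tight.
\end{theorem}

For $R=S^\alpha$ and $\alpha\in[0,1]$, the first assertion is the main theorem of \cite{BHL20}. Its extension to real $\alpha$ under \eqref{eq:moments} is asserted in the closing discussion of that paper, without a separate proof (Lemma 5 of the arXiv version uses $\alpha\le1$). It is also observed there that the three moments are needed for \eqref{eq:W} to make sense. Theorem \ref{th:diff} shows that without them there is no limit of any kind on this scale.

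\subsection{General scaling limits}
We now let the law of $(R,D)$ depend on $n$ in an arbitrary way, subject to
\begin{equation}\label{eq:UI}
\E[R]=1\text{ for all }n,\text{ and the laws of $R$ are uniformly integrable.}
\end{equation}
Nothing is assumed about $D$ or about the traffic intensity. Put $h(x)=1-\e^{-x}$, and let $\mu_n(\dd r,\dd s)$ be $n$ times the law of $(b_nR/n,\,D/a_n)$. For $t,\theta\ge0$ define
\begin{equation}\label{eq:Psin}
\Psi_n(t,\theta)=\frac{b_n}{a_n}\,t\theta-\int h(tr)h(\theta s)\,\mu_n(\dd r,\dd s).
\end{equation}
We also need two finite measures on $[0,\infty)^2$, which describe the noise and the depletion respectively:
\begin{equation}
M_n=h(r)h(s)^2\mu_n,\qquad\Lambda_n=h(r)^2h(s)\mu_n.
\end{equation}
Finally, let $k_t(r)=h(tr)/h(r)$, with $k_t(0)=t$.

\begin{theorem}[All scaling limits]\label{th:all}
Assume \eqref{eq:UI} and $q>0$. The following are equivalent:
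\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bQ_n$ converges in distribution in $(\mathcal D,J_1)$;
\item $\Psi_n$ converges pointwise on $[0,\infty)^2$ to a continuous function $\Psi$;
\item $\Psi_n(1,1)$ converges, and $M_n,\Lambda_n$ converge weakly to finite measures $M,\Lambda$ on $[0,\infty)^2$.
\end{enumerate}
Under \textup{(b)}, for $q>0$ and also for $q=0$, we have $\bQ_n\dconv\phi(q+X)$, where $X$ has independent increments, no negative jumps, and $\E[\e^{-\theta X(t)}]=\e^{\Psi(t,\theta)}$. The functions $\Psi$ that occur are exactly those of the form
\begin{equation}\label{eq:LK}
\Psi(t,\theta)=-\beta t\theta+\frac{\sigma^2}{2}t\theta^2+\frac c2t^2\theta+\int\big(t\theta-k_t(r)k_\theta(s)\big)K(\dd r,\dd s),
\end{equation}
where $\beta\in\mathbb R$, $\sigma,c\ge0$, and $K$ is a measure on $[0,\infty)^2\setminus\{0\}$ that integrates $1\wedge(r+s)$.
\end{theorem}

The first three terms in \eqref{eq:LK} give $\beta t+\sigma B(t)-ct^2/2$. Mass of $K$ on the axis $r=0$ adds the jumps of a L\'evy process. It comes from big jobs whose supply is not depleted. Mass on the axis $s=0$ adds a concave drift, and comes from small jobs with fast clocks. Mass in the interior gives jumps whose intensity decays in time. The class \eqref{eq:LK} is invariant under exchanging $t$ and $\theta$, which corresponds to reversing the arcs in Remark \ref{rem:graph}.

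Let $\mathrm{BP}_n$ be the number of customers served before the server first becomes idle.

\begin{theorem}[The first busy period]\label{th:bp}
Assume \eqref{eq:UI}, $q>0$ and the equivalent conditions of Theorem \ref{th:all}. Then
\[
\mathrm{BP}_n/b_n\dconv H:=\inf\{t:q+X(t)\le0\}\qquad\text{in }[0,\infty].
\]
The same holds with $\mathrm{BP}_n$ replaced by $\inf\{k:Q_n(k)=0\}$.
\end{theorem}

\subsection{Domains of attraction}
We return to the $\DGa$ queue. Fix $\alpha\in\mathbb R$ and the law of $S>0$, and assume that the initial arrival rate and traffic intensity are finite:
\begin{equation}\label{eq:finite}
\E[S^\alpha]+\E[S^{1+\alpha}]<\infty.
\end{equation}
For $\alpha\ge0$ the first moment is finite as soon as the second is. We normalize as in \eqref{eq:UI}, so that
\begin{equation}\label{eq:normal}
R=S^\alpha/\E[S^\alpha],\qquad D=\rho_nS\,\E[S^\alpha]/\E[S^{1+\alpha}].
\end{equation}
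We say that the queue has a \emph{critical scaling limit} if $\bQ_n$ converges for some $q>0$, some $\rho_n\to1$ and some scales with $a_{n+1}/a_n\to1$ and $b_{n+1}/b_n\to1$, and the process $X$ is neither deterministic nor a L\'evy process. The last requirement says that both the noise and the depletion survive. Define
\begin{equation}
U_1(x)=\E[S^{2+\alpha};\,S\le x],\qquad U_2(x)=\E[S^{1+2\alpha};\,S^\alpha\le x].
\end{equation}

\begin{theorem}[Critical limits of the $\DGa$ queue]\label{th:doa}
Assume \eqref{eq:finite}. The queue has a critical scaling limit if and only if $U_1$ and $U_2$ vary regularly at infinity. Write their indices as $2-\gamma$ and $2-\kappa$. Then $\gamma,\kappa\in[1,2]$, and every critical limit has the following form, for some $\beta\in\mathbb R$ and $c_1,c_2>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha>0$ and $\gamma,\kappa<2$, then $\PP(S>x)$ varies regularly with index $-\tau$, where $\tau=\alpha+\gamma=1+\alpha\kappa$, and
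\begin{equation}\label{eq:thin}
\Psi(t,\theta)=-\beta t\theta+c_1\int_0^\infty\big(t\theta\,h(c_2s^\alpha)h(s)-h(c_2ts^\alpha)h(\theta s)\big)\frac{\dd s}{s^{1+\tau}}.
\end{equation}
One can take $a_n$ and $b_n$ regularly varying, with indices $1/\tau$ and $1-\alpha/\tau$.
\item In all other cases $\kappa>1$, and
\begin{equation}\label{eq:stable}
\Psi(t,\theta)=-\beta t\theta+c_1t\theta^\gamma+c_2t^\kappa\theta,
\end{equation}
where $\theta^\gamma$ is to be read as $\theta\log\theta$ if $\gamma=1$. Thus $X$ is a spectrally positive $\gamma$-stable process plus the drift $\beta t-c_2t^\kappa$. One can take $a_n$ and $b_n$ regularly varying, with indices $\frac{\kappa-1}{\gamma\kappa-1}$ and $\frac{\gamma(\kappa-1)}{\gamma\kappa-1}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llcc}
Range of $\tau$ & Limit $X$ & Index of $a_n$ & Index of $b_n$\\\hline
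$\tau>\max\{2+\alpha,1+2\alpha\}$ & Brownian, drift $-t^2$ & $\frac13$ & $\frac23$\\
$1+2\alpha<\tau<2+\alpha$ & $\gamma$-stable, drift $-t^2$ & $\frac1{2\gamma-1}$ & $\frac{\gamma}{2\gamma-1}$\\
$2+\alpha<\tau<1+2\alpha$ & Brownian, drift $-t^\kappa$ & $\frac{\kappa-1}{2\kappa-1}$ & $\frac{2\kappa-2}{2\kappa-1}$\\
$\tau<\min\{2+\alpha,1+2\alpha\}$ & given by \eqref{eq:thin} & $\frac1\tau$ & $1-\frac\alpha\tau$
\end{tabular}
\caption{The phases for $\alpha\ge0$ and $\PP(S>x)\sim Cx^{-\tau}$ with $\tau>1+\alpha$. In the second row $\gamma=\tau-\alpha$, and in the third $\kappa=(\tau-1)/\alpha$.}\label{tab}
\end{table}

Table \ref{tab} makes the comparison with earlier work easy. At $\alpha=0$ the second row is the limit of \cite{BHL17}, where the continuous-time queue is studied in the $M_1$ topology. At $\alpha=1$ the last row is a thinned L\'evy process \cite{BhHL12} with Poisson weights, of the kind found in \cite{Jos14}. The two middle phases are empty at $\alpha=1$, and the third needs $\alpha>1$. For $\alpha<0$ the upper tail of $S$ governs the noise and the lower tail governs the drift. If $-2<\alpha<-1$, one can have both $\gamma<2$ and $\kappa<2$ in \eqref{eq:stable}.

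\section{Overview of the proofs}\label{sec:overview}
Instead of the martingale decomposition of $Q_n$ used in \cite{BHL20}, we study the work that arrives in continuous time. This is the encoding by exponential clocks used in \cite{AL98,BDW21}. Only $o(n)$ customers arrive in the period of interest, so the input is close in total variation to a Poisson input, whose Laplace exponent is $\Psi_n$. To pass to $Q_n$ we use the identity behind the distributional form of Little's law \cite{HN71}: a departing customer leaves behind exactly those who arrived during its stay. A sample-path Little's law for $\alpha=0$ appears in \cite{Bet20}.

For the converse statements, a positive head start lets us observe the unreflected input for a short time. This controls $\Psi_n$ for small $t$. The form of \eqref{eq:Psin} then gives compactness for all $t$, and analyticity in $t$ identifies the limit.

\subsection{Preliminaries}
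We write $|\nu|$ for the total mass of a measure $\nu$, and w.h.p.\ for ``with probability tending to one''. Lemmas \ref{lem:poisson}--\ref{lem:exp}, and the arguments of Sections \ref{sec:suff} and \ref{sec:nec}, apply equally along subsequences. Let
\[
A(t)=\#\{i:T_i\le t\},\qquad Y(t)=\sum_{i:T_i\le t}D_i,\qquad V=\phi\big(t\mapsto T_{(q_n+1)}+Y(t)-t\big).
\]
Then $V$ is the virtual waiting time, and the $k$-th customer leaves at time $T_{(k)}+V(T_{(k)})$. Therefore
\begin{equation}\label{eq:little}
Q_n(k)=\Big(A\big(T_{(k)}+V(T_{(k)})\big)-A(T_{(k)})-1\Big)^+,\qquad0\le k\le n.
\end{equation}
Put $\bX_n(t)=(Y(b_nt)-b_nt)/a_n$ and $\bV_n(t)=V(b_nt)/a_n$, so that $\bV_n=\phi(\bV_n(0)+\bX_n)$.

\begin{lemma}[Poisson input]\label{lem:poisson}
The point process $\{(T_i,R_i,D_i):T_i\le t\}$ is within total variation distance $\PP(T_1\le t)$ of the Poisson process with the same mean measure.
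\end{lemma}
\begin{proof}
Given their number, the points of either process are i.i.d., with the same law in both cases. The numbers are $\mathrm{Bin}(n,p)$ and $\mathrm{Poi}(np)$ with $p=\PP(T_1\le t)$, and these laws are at distance at most $p$ by \cite{BH84}.
\end{proof}

Let $\tX_n$ be defined as $\bX_n$, but from the Poisson input. It has independent increments, and the exponential formula gives
\begin{equation}\label{eq:laplace}
\E[\e^{-\theta\tX_n(t)}]=\e^{\Psi_n(t,\theta)}.
\end{equation}
Under \eqref{eq:UI}, $\PP(T_1\le b_nt)\le b_nt/n\to0$. So on each compact interval the total variation distance between $\bX_n$ and $\tX_n$ tends to zero.

\begin{lemma}[Queue length and waiting time]\label{lem:transfer}
Assume \eqref{eq:UI} and $b_n=O(a_n^3)$. Then $\bV_n(0)\Pconv q$ and $A(b_nt)/b_n\Pconv t$. Moreover, $\bQ_n\dconv Z$ if and only if $\bV_n\dconv Z$. In particular, $(\bQ_n)$ is tight if and only if $(\bV_n)$ is.
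\end{lemma}
\begin{proof}
Fix $L>0$ and put $\ell_n=L(a_n+b_n)=o(n)$. For $x+y\le3\ell_n$, the variable $A(x+y)-A(x)$ is binomial with mean
\[
\int_x^{x+y}\E[R\e^{-Rz/n}]\,\dd z=(1-o(1))y,
\]
where the error is uniform by \eqref{eq:UI}. Chebyshev's inequality and monotonicity show that $A(b_nt)/b_n$, and hence $T_{(\lfloor b_nt\rfloor)}/b_n$, converges to $t$ locally uniformly in probability.

Cover $[0,2\ell_n]$ by $O(a_n^2)$ consecutive intervals of length $\varepsilon a_n$. By the Chernoff bound, the number of arrivals in a given one differs from $\varepsilon a_n$ by more than $\varepsilon^2a_n$ with probability at most $2\e^{-c_\varepsilon a_n}$, where $c_\varepsilon>0$. A union bound, followed by $\varepsilon\downarrow0$, gives
\begin{equation}\label{eq:LLN}
\sup_{x\le\ell_n,\ y\le La_n}|A(x+y)-A(x)-y|=\oP(a_n).
\end{equation}
In particular, the gaps between the first $O(b_n)$ arrivals are uniformly $\oP(a_n)$.

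Let $g_n$ be the piecewise linear homeomorphism of $[0,\infty)$ with $g_n(k/b_n)=T_{(k)}/b_n$ for $k\le n$ and slope one afterwards. It converges to the identity locally uniformly in probability. Between two arrivals, $V$ changes by at most the length of the gap. Hence \eqref{eq:little}, \eqref{eq:LLN} and the monotonicity of $A$ give, for all $\bar t$ and $L$,
\[
\sup_{t\le\bar t}\big|\bQ_n(t)\wedge L-\bV_n(g_n(t))\wedge L\big|\Pconv0.
\]
Taking $t=0$ shows that $\bV_n(0)\Pconv q$. If one of the two processes converges, then it is stochastically bounded on compact intervals, and the truncation at $L$ can be removed. The time change $g_n$ does not affect $J_1$ limits.
\end{proof}

Next we examine $\Psi_n$. Put $j_t(r)=(t-k_t(r))/h(r)$, with $j_t(0)=t(t-1)/2$. By Taylor expansion at $r=0$, the functions $k_t(r)$ and $j_t(r)$ are jointly continuous on $\{\operatorname{Re}t\ge0\}\times[0,\infty)$, and bounded when $t$ is bounded. They are holomorphic in $t$. The identity
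\begin{equation}\label{eq:split}
t\theta-k_t(r)k_\theta(s)=k_t(r)j_\theta(s)h(s)+\theta j_t(r)h(r)
\end{equation}
gives
\begin{equation}\label{eq:rep}
\Psi_n(t,\theta)=t\theta\,\Psi_n(1,1)+\int k_t(r)j_\theta(s)\,\dd M_n+\theta\int j_t(r)\,\dd\Lambda_n.
\end{equation}
Under \eqref{eq:UI} we also have $\int h(r)\,\dd\mu_n\le b_n$, so that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{b_n}{a_n}-\Psi_n(1,1)=\int h(r)h(s)\,\dd\mu_n\le\sqrt{b_n|M_n|}.
\end{equation}
Consequently $b_n=O(a_n^2)$ whenever $\Psi_n(1,1)$ and $|M_n|$ are bounded.

\begin{lemma}[Limits of the exponents]\label{lem:exp}
Conditions \textup{(b)} and \textup{(c)} of Theorem \ref{th:all} are equivalent. When they hold, $\Psi_n\to\Psi$ locally uniformly, and $\Psi$ has the form \eqref{eq:LK} with
\begin{equation}\label{eq:MK}
M=\sigma^2\delta_0+h(s)K,\qquad\Lambda=c\,\delta_0+h(r)K.
\end{equation}
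The function $\Psi(\cdot,\theta)$ is convex on $[0,\infty)$ and analytic on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\nabla_t$ and $\nabla_\theta$ denote forward differences with step one. From \eqref{eq:Psin},
\[
\nabla_t\nabla_\theta^2\Psi_n(t,\theta)=\int\e^{-tr-\theta s}\,\dd M_n,\qquad
\nabla_t^2\nabla_\theta\Psi_n(t,\theta)=\int\e^{-tr-\theta s}\,\dd\Lambda_n.
\]
So (b) implies (c) by the continuity theorem for Laplace transforms.

Under (c) we can pass to the limit in \eqref{eq:rep}. The convergence is locally uniform, because the measures are tight and the integrands are jointly continuous and bounded. The limit is continuous, analytic in $t>0$, and convex in $t$ because $\Psi_n$ is. The relation $h(r)M_n=h(s)\Lambda_n$ also passes to the limit. Hence \eqref{eq:MK} holds with $K=(M+\Lambda)/(h(r)+h(s))$ away from the origin. By \eqref{eq:split}, the limit of \eqref{eq:rep} is \eqref{eq:LK}, once the multiples of $t\theta$ are collected in $\beta$.
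\end{proof}

We end with three classical facts; see \cite[Sections VIII.8--9]{Fel71} and \cite[Chapter 1]{BGT87}. For $\varrho\ge0$, let $\omega_\varrho$ be the measure on $[0,\infty)$ with $\omega_\varrho([0,s])=s^\varrho$ for $s>0$. Thus $\omega_0=\delta_0$.

\begin{lemma}[Regular variation]\label{lem:RV}
Let $U$ be the distribution function of a locally finite measure on $[0,\infty)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $x_n\to\infty$, that $l_{n+1}/l_n\to1$, and that $l_nU(yx_n)\to\chi(y)$ for a dense set of $y>0$, where $\chi$ is finite and positive on some interval. Then $U$ varies regularly with some index $\varrho$, and $\chi(y)=Cy^\varrho$.
\item If $U$ varies regularly with index $\varrho<p$, then
\[
\int_{(x,\infty)}y^{-p}\,\dd U(y)=\Big(\frac{\varrho}{p-\varrho}+o(1)\Big)x^{-p}U(x).
\]
Consequently $\int f(vy)\,\dd U(y)/U(1/v)\to\int f\,\dd\omega_\varrho$ as $v\downarrow0$, for every continuous $f$ on $[0,\infty)$ with $|f(s)|\le C(1\wedge s^{-p})$.
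\item If $\PP(S>x)$ varies regularly with index $-\tau<0$ and $p>0$, then $\E[S^p;S\le x]$ varies regularly with index $(p-\tau)^+$. For $p>\tau$ it is asymptotic to $\frac{\tau}{p-\tau}x^p\,\PP(S>x)$.
\end{enumerate}
\end{lemma}

\section{Proving the scaling limits}\label{sec:proofs}
Sections \ref{sec:suff}--\ref{sec:occur} prove Theorem \ref{th:all}. The other three theorems are then derived from it.

\subsection{Convergence of the embedded queue}\label{sec:suff}
Assume (b) and $q\ge0$. Let $\xi_n=\tX_n(t')-\tX_n(t)$, where $t<t'$. By \eqref{eq:laplace}, every moment of $\e^{-\xi_n}$ is bounded in $n$. Any weak limit point $\zeta$ of $\e^{-\xi_n}$ therefore satisfies
\[
\E[\zeta^\theta]=\exp(\Psi(t',\theta)-\Psi(t,\theta)),\qquad\theta>0.
\]
Letting $\theta\downarrow0$ shows that $\zeta>0$ almost surely. The display is then the Laplace transform of $-\log\zeta$, and determines its law. Thus the finite-dimensional distributions of $\tX_n$ converge to those of a process $X$ with independent increments and exponent $\Psi$. Since $\Psi$ is continuous, $X$ is continuous in probability, and so it has a c\`adl\`ag version \cite[Theorem 11.5]{Sat99}.

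Now let $\xi_n$ be the increment of $\tX_n$ over $[\eta_n,\eta_n+\delta_n]$, where the $\eta_n$ are uniformly bounded stopping times and $\delta_n\to0$. By the strong Markov property and the locally uniform convergence of $\Psi_n$,
\[
\E[\e^{-\theta\xi_n}]=\E\big[\exp\big(\Psi_n(\eta_n+\delta_n,\theta)-\Psi_n(\eta_n,\theta)\big)\big]\to1.
\]
Using $\theta=1,2$ we get $\E[(1-\e^{-\xi_n})^2]\to0$, so that $\xi_n\Pconv0$. This is Aldous' tightness condition, and hence $\tX_n\dconv X$ \cite[Theorems 16.10 and 16.11]{Kal02}. The limit has no negative jumps, because $\tX_n$ has none.

Lemma \ref{lem:poisson} gives $\bX_n\dconv X$. By \eqref{eq:CS}, Lemma \ref{lem:transfer} applies. Since $\phi$ is $J_1$-continuous \cite[Theorem 13.5.1]{Whi02}, both $\bV_n$ and $\bQ_n$ converge to $\phi(q+X)$.\qed

\subsection{Necessity of the conditions}\label{sec:nec}
\begin{lemma}[Compactness]\label{lem:compact}
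Assume \eqref{eq:UI} and $q>0$, and let $(\bQ_n)$ be tight. Then $\Psi_n(1,1)$ is bounded, and the measures $M_n$ and $\Lambda_n$ are bounded and tight.
\end{lemma}
\begin{proof}
Suppose first that $b_n\le a_n^3$. Then $(\bV_n)$ is tight and $\bV_n(0)\Pconv q$. Tightness implies that $\sup_{t\le t_n}|\bV_n(t)-\bV_n(0)|\Pconv0$ whenever $t_n\to0$. Until $\bV_n$ reaches zero we have $\bX_n=\bV_n-\bV_n(0)$. Since $q>0$, it follows that $\tX_n(t_n)\Pconv0$.

The variable $\tX_n(t_n)$ is infinitely divisible, with a L\'evy measure $\Pi_n$ on $(0,\infty)$. For some constants $d_n$,
\[
\Psi_n(t_n,\theta)=-\theta d_n+\int\big(\e^{-\theta s}-1+\theta(s\wedge1)\big)\Pi_n(\dd s).
\]
Such variables tend to zero only if $d_n\to0$ and $\int(1\wedge s^2)\,\dd\Pi_n\to0$ \cite[Theorem 8.7]{Sat99}. So $\Psi_n(t_n,\theta)\to0$. As $t_n\to0$ was arbitrary,
\begin{equation}\label{eq:small}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}|\Psi_n(\delta,\theta)|=0\qquad\text{for every }\theta>0.
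\end{equation}
The identity $2h(x)-h(2x)=h(x)^2$ gives
\begin{align}
\Psi_n(\delta,2)-2\Psi_n(\delta,1)&=\int h(\delta r)h(s)^2\,\dd\mu_n,\label{eq:d1}\\
\Psi_n(2\delta,1)-2\Psi_n(\delta,1)&=\int h(\delta r)^2h(s)\,\dd\mu_n.\label{eq:d2}
\end{align}
For $\delta\le1$ we have $h(\delta r)\ge\delta h(r)$. Taking $\delta$ small and fixed, we see that $|M_n|$ and $|\Lambda_n|$ are bounded. Then \eqref{eq:rep} at $(\delta,1)$ shows that $\Psi_n(1,1)$ is bounded.

The mass of $M_n+\Lambda_n$ on $\{r>1/\delta\}$ is at most $2h(1)^{-2}$ times \eqref{eq:d2}, which is small by \eqref{eq:small}. Its mass on $\{s>L\}$ is at most $2\int_{s>L}h(r)\,\dd\mu_n$. Now $\exp(-\int_{s>L}h(r)\,\dd\mu_n)$ is the probability that $\tX_n$ has no jump larger than $L$ in $[0,1]$. The jumps of $\bX_n$ are those of the tight sequence $\bV_n$, so this probability tends to one as first $n\to\infty$ and then $L\to\infty$. The measures are therefore tight.

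It remains to exclude that $b_n>a_n^3$ along a subsequence. Along it, replace $b_n$ by $b_n'=a_n^3$. This slows down the time of $\bQ_n$ and so preserves tightness. The first part of the proof and \eqref{eq:CS} then give $b_n'=O(a_n^2)$, a contradiction.
\end{proof}

We now show that (a) implies (b). Let $\bQ_n\dconv Z$. By Lemmas \ref{lem:compact} and \ref{lem:exp}, every subsequence has a further subsequence along which (b) holds. It suffices to prove that any two limits $\Psi$ and $\Psi'$ obtained in this way are equal.

Fix $\theta>0$ and let $\eta=\inf\{t:Z(t)<q/2\}$, which is positive almost surely. By Section \ref{sec:suff} we can realize $Z$ as $\phi(q+X)$, where $X$ has exponent $\Psi$. Then $Z=q+X$ on $[0,\eta]$, so that
\[
N(t)=\exp\big(-\theta Z(t\wedge\eta)-\Psi(t\wedge\eta,\theta)\big)
\]
is a martingale in the usual filtration of $Z$. This is a property of the law of $Z$, and it holds for $\Psi'$ as well. Thus $N(t)\e^{F(t\wedge\eta)}$ is also a martingale, where $F=\Psi(\cdot,\theta)-\Psi'(\cdot,\theta)$.

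The function $F$ is a difference of continuous convex functions, and $F(0)=0$. Integration by parts shows that $\int_0^{t\wedge\eta}N\,\dd(\e^{F})$ is a continuous local martingale of finite variation. It therefore vanishes. Since $N>0$, we get $F=0$ on $[0,\eta]$, and analyticity gives $F\equiv0$.\qed

\subsection{Construction of all the limits}\label{sec:occur}
By Lemma \ref{lem:exp}, every limit has the form \eqref{eq:LK}. For the converse, by \eqref{eq:rep}, we must obtain the measures \eqref{eq:MK} and any prescribed value of $\Psi(1,1)$. Take $a_n=n^{1/3}$ and $b_n=n^{1/2}$.

Suppose first that $\sigma=c=0$ and that $K$ has compact support in $(0,\infty)^2$. Then $\mu=K/(h(r)h(s))$ is finite. With probability $|\mu|/n$ let $(R,D)=(nr/b_n,a_ns)$, where $(r,s)$ has law $\mu/|\mu|$. Otherwise let $(R,D)$ be a constant $(r_n,d_n)$, chosen so that $\E[R]=1$ and $\Psi_n(1,1)=\Psi(1,1)$. The first type contributes $O(1/b_n)$ to $\E[R]$. Hence $r_n\to1$ and \eqref{eq:UI} holds. The equation for $d_n$ reads $(1+o(1))b_nh(d_n/a_n)=b_n/a_n+O(1)$, so $d_n\to1$. The second type thus contributes mass $O(b_n/a_n^2)$ to $M_n$ and $O(b_n^2/(na_n))$ to $\Lambda_n$. Both tend to zero, and (c) holds with the required limits.

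In general, restrict $K$ to $\{1/m\le r+s\le m\}$ and shift it slightly into the open quadrant. Add an atom of mass $\sigma^2m$ at $(m^{-2},m^{-1})$ and an atom of mass $cm$ at $(m^{-1},m^{-2})$. If the shifts are small enough, the resulting measures $K_m$ satisfy $h(s)K_m\to M$ and $h(r)K_m\to\Lambda$ weakly. Apply the construction to $K_{m_n}$, where $m_n\to\infty$ so slowly that all the errors above still vanish. This completes the proof of Theorem \ref{th:all}.\qed

\subsection{Convergence of the first busy period}
We prove Theorem \ref{th:bp}. Write $W=q+X$. A process with independent increments and no fixed discontinuities is quasi-left-continuous \cite[Section II.4]{JS03}. Apply this to the passage times of $W$ below $\varepsilon$, as $\varepsilon\downarrow0$. It follows that $\inf_{[0,t]}W>0$ for $t<H$, and that $W(H)=0$ if $H<\infty$. We claim that $W$ then takes negative values immediately after $H$.

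For $t>0$, differentiating \eqref{eq:LK} gives
\[
\psi_t(\theta):=\partial_t\Psi(t,\theta)=(ct-\beta)\theta+\frac{\sigma^2}2\theta^2+\int\Big(\theta-\frac{r\e^{-tr}}{h(r)}k_\theta(s)\Big)\dd K.
\]
This equals $\log\E[\e^{-\theta\mathcal L_t(1)}]$ for a L\'evy process $\mathcal L_t$ without negative jumps. For $t<t'$, the difference $\psi_t-\psi_{t'}$ is the corresponding exponent of a subordinator. Integrating over time gives two comparisons in law:
\begin{itemize}
\item on $[0,t]$, the process $X$ is $\mathcal L_t$ plus an independent nondecreasing process;
\item $\mathcal L_t$ is $X(t+\cdot)-X(t)$ plus an independent nondecreasing process.
\end{itemize}
Let $t_0$ be the supremum of the $t$ for which $\mathcal L_t$ is a subordinator, with $t_0=0$ if there are none. By the first comparison, $X$ is nondecreasing up to $t_0$, so that $H>t_0$ whenever $H<\infty$. A L\'evy process without negative jumps that is not a subordinator enters $(-\infty,0)$ immediately \cite[Theorem VII.1]{Ber96}. By the second comparison, so does $X(t+\cdot)-X(t)$ for every $t>t_0$. The strong Markov property at $H$ proves the claim.

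Let $H_n=\inf\{k:Q_n(k)=0\}$, so that $H_n\le\mathrm{BP}_n$. From $\bQ_n\dconv\phi(W)$ we get
\[
\liminf_n\PP(H_n>\lfloor b_nt\rfloor)\ge\PP\big(\inf\nolimits_{[0,t]}\phi(W)>0\big)=\PP(H>t).
\]
If $\bV_n(0)+\bX_n$ becomes negative by time $t$, then the server has been idle by time $b_nt$, and so $\mathrm{BP}_n\le A(b_nt)=(t+\oP(1))b_n$. By the claim, for every $\varepsilon>0$,
\[
\liminf_n\PP(\mathrm{BP}_n\le b_n(t+\varepsilon))\ge\PP\big(\inf\nolimits_{[0,t]}W<0\big)\ge\PP(H<t).
\]
These two bounds give both assertions.\qed

\subsection{The diffusive scale}
We prove Theorem \ref{th:diff}. Here $a_n=n^{1/3}$ and $b_n=n^{2/3}$.

\subsubsection{Finite arrival rate}
If $\E[R]<\infty$, we may assume that $\E[R]=1$. With $x=tn^{-1/3}R$ and $y=\theta n^{-1/3}\lambda_nS$,
\[
\Psi_n(t,\theta)=-t\theta n^{1/3}(\rho_n-1)+n\E[xy-h(x)h(y)].
\]
We have $0\le xy-h(x)h(y)\le xy(x+y)/2$, and the upper bound is asymptotically exact as $x,y\to0$. Under \eqref{eq:moments}, dominated convergence gives
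\[
\Psi_n(t,\theta)\to-\beta t\theta+\tfrac12\lambda^2\E[RS^2]\,t\theta^2+\tfrac12\lambda\E[R^2S]\,t^2\theta.
\]
This is the exponent of $W-q$, and Theorem \ref{th:all} applies. (A random error $\oP(n^{-1/3})$ in \eqref{eq:crit}, as allowed in \cite{BHL20}, makes no difference here. It changes $\bX_n$ by $\oP(1)$, and the proof of Lemma \ref{lem:transfer} uses only the law of the arrival times.)

Conversely, if $q>0$ and $(\bQ_n)$ is tight, then Fatou's lemma and Lemma \ref{lem:compact} give
\[
\lambda^2\E[RS^2]\le\liminf_n|M_n|<\infty,\qquad\lambda\E[R^2S]\le\liminf_n|\Lambda_n|<\infty.
\]

\subsubsection{Infinite arrival rate}
Suppose that $\E[R]=\infty$, that $q>0$ and that $(\bQ_n)$ is tight. We derive a contradiction. The events
\[
G_n(\delta)=\{0<Q_n(k)\le2qa_n\text{ for all }k\le2\delta b_n\}
\]
satisfy
\begin{equation}\label{eq:G}
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\PP(G_n(\delta))=1.
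\end{equation}
Let $m(x)=\E[h(xR)]$. This function is increasing and concave, $\E[A(t)]=nm(t/n)$, and $m(x)/x\to\infty$ as $x\downarrow0$.

\medskip\noindent\emph{Step 1: $m(x)=o(x^{1/3})$ as $x\downarrow0$.}
If not, then $nm(1/n)\ge\delta_0b_n$ along a subsequence, for some $\delta_0>0$. Given $\delta\le\delta_0$, define $t_n\le1$ by $nm(t_n/n)=\delta b_n$. Then $A(t_n)\le2\delta b_n$ w.h.p. By concavity $\E[A(t_n/4)]\ge\delta b_n/4$, so w.h.p.\ the server opens before $t_n/4$.

Choose $L$ such that $\E[RD;R>L]\le1/8$ for all large $n$. In the Poisson input, with probability at least $\e^{-L}$ no customer with $R\le L$ arrives by time $t_n$. The work brought by the other customers is independent of this event and has mean at most $t_n/8$. By Markov's inequality and Lemma \ref{lem:poisson},
\[
\PP(Y(t_n)\le t_n/4)\ge\e^{-L}/2-o(1).
\]
If the server opens before $t_n/4$ and $Y(t_n)\le t_n/4$, then it is idle before $t_n$. Hence $G_n(\delta)$ fails with probability at least $\e^{-L}/2-o(1)$. Since $L$ does not depend on $\delta$, this contradicts \eqref{eq:G}.

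\medskip\noindent\emph{Step 2: the input is too concentrated.}
There are $x_j\downarrow0$ with $x_jm'(x_j)\ge m(x_j)/4$. Otherwise integration would give $m(x)\ge Cx^{1/4}$ near zero with $C>0$, against Step 1. Fix $\delta$ with $\liminf_n\PP(G_n(\delta))>1/2$. We work along $n=\lfloor(\delta/m(x_j))^3\rfloor$ and put $t_n=nx_j$. Then
\[
\E[A(t_n)]\sim\delta b_n,\qquad t_n\sim\frac{\delta^3x_j}{m(x_j)^3}\to\infty,\qquad\frac{t_n}{b_n}\sim\frac{\delta x_j}{m(x_j)}\to0.
\]
On $[0,t_n]$ the mean arrival rate is at least $m'(x_j)\ge\delta b_n/(5t_n)$, for large $j$. Let
\[
w_n=\frac{20q\,t_na_n}{\delta b_n}=\frac{20q}{\delta}\sqrt{t_n}\sqrt{t_n/b_n}=o(\sqrt{t_n}).
\]
W.h.p., $A(t_n)\le2\delta b_n$, and each of the intervals $(0,w_n]$ and $(t_n/2,t_n/2+w_n]$ contains more than $3qa_n$ arrivals.

Suppose that these events and $G_n(\delta)$ occur. Then $V(0)\le w_n$, and the server does not become idle before $t_n$. Thus $V(t_n/2)=V(0)+Y(t_n/2)-t_n/2$, and customer number $A(t_n/2)$ leaves at time $t_n/2+V(t_n/2)$. It leaves at most $2qa_n+1$ customers behind, so $V(t_n/2)\le w_n$. Therefore
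\begin{equation}\label{eq:conc}
\liminf\PP\big(|Y(t_n/2)-t_n/2|\le w_n\big)\ge1/2.
\end{equation}

Now choose $L$ with $\PP(R,S\in[1/L,L])>0$. In the Poisson input, let $Y'$ be the contribution of such customers to $Y(t_n/2)$. It is independent of the rest. It is compound Poisson with bounded jumps and variance of order $t_n\to\infty$, so it is asymptotically normal. As $w_n=o(\sqrt{t_n})$, we get $\sup_y\PP(|Y'-y|\le w_n)\to0$. Since $\PP(T_1\le t_n)=m(x_j)\to0$, Lemma \ref{lem:poisson} shows that this contradicts \eqref{eq:conc}. Theorem \ref{th:diff} is proved.\qed

\subsection{The domains of attraction}
We prove Theorem \ref{th:doa}. By \eqref{eq:normal}, $\mu_n$ is $n$ times the law of $(uS^\alpha,vS)$, where
\begin{equation}\label{eq:uv}
u=u_n=\frac{b_n}{n\E[S^\alpha]}\to0,\qquad v=v_n=\frac{\rho_n\E[S^\alpha]}{a_n\E[S^{1+\alpha}]}\to0.
\end{equation}
By \eqref{eq:d1} and \eqref{eq:d2}, $|M|=\Psi(1,2)-2\Psi(1,1)$ and $|\Lambda|=\Psi(2,1)-2\Psi(1,1)$. Together with \eqref{eq:LK} and \eqref{eq:MK}, this shows that $\Psi$ is linear in $\theta$ if and only if $M=0$, and linear in $t$ if and only if $\Lambda=0$. So $X$ is neither deterministic nor a L\'evy process exactly when $M\ne0$ and $\Lambda\neq0$.

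\subsubsection{The indices and the two forms of the limit}\label{sec:forms}
Suppose that $U_1$ and $U_2$ vary regularly. Both are nondecreasing and at most $x\E[S^{1+\alpha}]$, so $\gamma,\kappa\in[1,2]$. If $\alpha=0$, then $\kappa=2$. If $\alpha<0$, splitting at $S=1$ gives $U_2(x)\le\E[S^{1+\alpha}]+x^{(1+1/\alpha)^+}\E[S^\alpha]$ for $x\ge1$, so $\kappa>1$.

Let $\alpha>0$, so that $U_2(x^\alpha)=\E[S^{1+2\alpha};S\le x]$. If $\gamma<2$ or $\kappa<2$, then Lemma \ref{lem:RV}(2) shows that $\PP(S>x)$ varies regularly with some index $-\tau<0$. By Lemma \ref{lem:RV}(3),
\[
2-\gamma=(2+\alpha-\tau)^+,\qquad\alpha(2-\kappa)=(1+2\alpha-\tau)^+.
\]
In case (i) this gives $\tau=\alpha+\gamma=1+\alpha\kappa$. If $\gamma<2=\kappa$ it gives $\gamma\ge1+\alpha$, and if $\kappa<2=\gamma$ it gives $\kappa\ge1+1/\alpha$. Thus in case (ii) with $\alpha>0$ both indices exceed $1$, and at least one equals $2$.

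In case (i), suppose that
\begin{equation}\label{eq:scalei}
n\PP(S>1/v)\quad\text{and}\quad uv^{-\alpha}\quad\text{have limits in }(0,\infty).
\end{equation}
The measure $\mu_n$ lives on the curve $r=uv^{-\alpha}s^\alpha$. Its $s$-marginal converges weakly on each $[\varepsilon,\infty)$ to a multiple of $s^{-1-\tau}\dd s$. By Lemma \ref{lem:RV}(3), the masses of $M_n$ and $\Lambda_n$ on $\{s\le\varepsilon\}$ have upper limits $O(\varepsilon^{2+\alpha-\tau})$ and $O(\varepsilon^{1+2\alpha-\tau})$, and both exponents are positive. So $M_n$ and $\Lambda_n$ converge weakly to non-zero limits. If $\Psi_n(1,1)$ also converges, then \eqref{eq:rep} gives \eqref{eq:thin}.

In case (ii), the limits will turn out to be
\begin{equation}\label{eq:axes}
M=C_1\frac{h(s)^2}{s^2}\,\delta_0(\dd r)\,\omega_{2-\gamma}(\dd s),\qquad
\Lambda=C_2\frac{h(r)^2}{r^2}\,\omega_{2-\kappa}(\dd r)\,\delta_0(\dd s),
\end{equation}
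with $C_1,C_2>0$. Then \eqref{eq:rep} gives $\Psi(t,\theta)=t\theta\Psi(1,1)+C_1tf_\gamma(\theta)+C_2\theta f_\kappa(t)$, where
\[
f_\gamma(\theta)=\int\frac{\theta h(s)-h(\theta s)}{s^2}\,\omega_{2-\gamma}(\dd s).
\]
Since $f_\gamma(0)=0$ and $f_\gamma''(\theta)=\Gamma(3-\gamma)\theta^{\gamma-2}$, this is of the form \eqref{eq:stable}.

\subsubsection{Regular variation is sufficient}
We first choose $u,v\to0$ such that $nuv\to\infty$ and $M_n,\Lambda_n$ have non-zero weak limits.

In case (i), take $v$ regularly varying in $n$ with $n\PP(S>1/v)\to1$, and let $u=v^\alpha$. Then \eqref{eq:scalei} holds and $v$ has index $-1/\tau$. Also $nuv\to\infty$, because $x^{1+\alpha}\PP(S>x)\to0$.

In case (ii), let $F_i(x)=xU_i(1/x)$. These functions tend to zero as $x\downarrow0$, by dominated convergence. They vary regularly at zero, with indices $\gamma-1\ge0$ and $\kappa-1>0$. Asymptotic inversion \cite[Theorem 1.5.12]{BGT87} gives a function $u(v)\to0$, regularly varying with index $\frac{\gamma-1}{\kappa-1}$, such that $F_2(u(v))\sim F_1(v)$. The function $v\,u(v)F_1(v)$ has index $\frac{\gamma\kappa-1}{\kappa-1}>0$. Inverting it at $1/n$ gives regularly varying sequences $v$ and $u$, of indices $-\frac{\kappa-1}{\gamma\kappa-1}$ and $-\frac{\gamma-1}{\gamma\kappa-1}$, with
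\begin{equation}\label{eq:scaleii}
nuv^2U_1(1/v)\to1,\qquad nu^2vU_2(1/u)\to1.
\end{equation}
Moreover $nuv\sim1/F_1(v)\to\infty$. We claim that
\[
\varepsilon_n:=\int rs\,h(r)h(s)\,\dd\mu_n\to0.
\]
If $\alpha\le0$, splitting at $S=1$ gives
\[
\varepsilon_n\le nu^2v\,\E[S^{1+\alpha}h(vS)]+nuv^2\,\E[S^{1+\alpha}h(uS^\alpha)].
\]
The prefactors are bounded by \eqref{eq:scaleii}, and the expectations tend to zero. If $\alpha>0$ and $\kappa=2$, splitting at $r=\delta$ gives
\[
\varepsilon_n\le\delta\,nuv^2\int\frac{h(vy)}{vy}\,\dd U_1(y)+nuv\int_{(\delta/u,\infty)}\frac{\dd U_2(y)}{y}.
\]
Apply Lemma \ref{lem:RV}(2) with $p=1$. The first term is $O(\delta)$ because $\gamma>1$, and the second is $o(1)$ because $\kappa=2$. If $\alpha>0$ and $\gamma=2$, we split at $s=\delta$ instead. This proves the claim.

Let $M_n'=rh(s)^2\mu_n$. For bounded continuous $f$, Lemma \ref{lem:RV}(2) with $p=2$ gives
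\[
\int f(s)\,\dd M_n'=nuv^2\int f(vy)\frac{h(vy)^2}{(vy)^2}\,\dd U_1(y)\to\int f(s)\frac{h(s)^2}{s^2}\,\omega_{2-\gamma}(\dd s).
\]
Since $0\le r-h(r)\le rh(r)$, we have $|M_n'-M_n|\le\int h(r)\,\dd M_n'\le\varepsilon_n$. Hence $M_n$ converges to the first measure in \eqref{eq:axes}, with $C_1=1$. Exchanging $r$ and $s$ gives the convergence of $\Lambda_n$.

In both cases, define
\[
\rho_n=\frac{uv\,\E[S^{1+\alpha}]}{\E[h(uS^\alpha)h(vS)]},
\]
and then define $a_n$ and $b_n$ by \eqref{eq:uv}. Then $\Psi_n(1,1)=0$, and $\rho_n\to1$ by dominated convergence. The sequences $a_n$ and $b_n$ vary regularly with the stated indices. They satisfy $a_n\to\infty$ and $b_n=o(n)$, and $b_n/a_n\to\infty$ because $nuv\to\infty$. By Theorem \ref{th:all}, the queue has a critical scaling limit.

\subsubsection{Regular variation is necessary}
Suppose that a critical scaling limit exists. By Theorem \ref{th:all}, $M_n\to M\ne0$ and $\Lambda_n\to\Lambda\ne0$. Ratios of consecutive terms of $nuv^2$ and of $nu^2v$ tend to one. Let
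\[
M^*=\frac{rs^2}{h(r)h(s)^2}\,M,\qquad\Lambda^*=\frac{r^2s}{h(r)^2h(s)}\,\Lambda.
\]
The densities extend to positive continuous functions on $[0,\infty)^2$. Hence $rs^2\mu_n\to M^*$ and $r^2s\mu_n\to\Lambda^*$ vaguely on $[0,\infty)^2$.

\medskip\noindent\emph{The case $\alpha\le0$.}
For fixed $\delta>0$ and large $n$, the inequality $vS>\delta$ forces $S>1$, and hence $uS^\alpha\le u<\delta$. So $M$ and $\Lambda$ vanish on the open quadrant. By \eqref{eq:MK}, $M$ lives on $\{r=0\}$ and $\Lambda$ on $\{s=0\}$. Fatou's lemma gives $\liminf_n|M_n|/(nuv^2)>0$, so $nuv^2$ is bounded. Similarly $nu^2v$ is bounded. Therefore, for large $n$,
\begin{align*}
\int_{r>1}rs^2\,\dd\mu_n&\le nuv^2\,\E[S^{1+\alpha};\,uS^\alpha>1]\to0,\\
\int_{s>1}r^2s\,\dd\mu_n&\le nu^2v\,\E[S^{1+\alpha};\,vS>1]\to0.
\end{align*}
It follows that, for all but countably many $y>0$,
\[
nuv^2U_1(y/v)\to M^*(s\le y),\qquad nu^2vU_2(y/u)\to\Lambda^*(r\le y).
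\]
The limits are finite, and positive for large $y$. By Lemma \ref{lem:RV}(1), $U_1$ and $U_2$ vary regularly, and the limits are $C_1y^{2-\gamma}$ and $C_2y^{2-\kappa}$. This is \eqref{eq:axes}.

\medskip\noindent\emph{The case $\alpha>0$.}
Let $x_n=\min\{1/v,u^{-1/\alpha}\}\to\infty$ and $I_y=[0,y^\alpha]\times[0,y]$. Then $(uS^\alpha,vS)\in I_y$ if and only if $S\le yx_n$. So, for all but countably many $y>0$,
\begin{equation}\label{eq:box}
nuv^2U_1(yx_n)\to M^*(I_y),\qquad nu^2vU_2(y^\alpha x_n^\alpha)\to\Lambda^*(I_y).
\end{equation}
By Lemma \ref{lem:RV}(1), $U_1$ and $U_2$ vary regularly, and
\[
M^*(I_y)=C_1y^{2-\gamma},\qquad\Lambda^*(I_y)=C_2y^{\alpha(2-\kappa)}.
\]
By monotonicity, \eqref{eq:box} then holds for every $y>0$.

If $\kappa=2$, then $\Lambda$ is an atom at the origin. By \eqref{eq:MK}, $M$ lives on $\{r=0\}$, and \eqref{eq:axes} follows. The case $\gamma=2$ is symmetric.

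Finally let $\gamma,\kappa<2$. Put $p_n=n\PP(S>x_n)$, $\xi_n=ux_n^\alpha$ and $\eta_n=vx_n$. By \eqref{eq:box} at $y=1$ and Lemma \ref{lem:RV}(3), both $p_n\xi_n\eta_n^2$ and $p_n\xi_n^2\eta_n$ have limits in $(0,\infty)$. Since $\max\{\xi_n,\eta_n\}=1$, so do $\xi_n$, $\eta_n$ and $p_n$. This gives \eqref{eq:scalei}, and hence \eqref{eq:thin} by Section \ref{sec:forms}. Theorem \ref{th:doa} is proved.\qed

\section{Conclusions and discussion}\label{sec:conclusion}
The critical behavior of the finite-pool queue is governed by two measures, one for the noise and one for the depletion. Brownian motion with parabolic drift appears when both concentrate at the origin. When rate and size are proportional, the two measures are controlled by the same truncated third moment, and they leave the origin together. For $\alpha\ne1$ they can leave it separately, which produces the two middle rows of Table \ref{tab}.

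Theorem \ref{th:diff} needs no hypothesis beyond the heavy-traffic condition. Theorems \ref{th:all}--\ref{th:doa} assume a finite initial arrival rate. For the $\DGa$ queue in heavy traffic this excludes only the case of $\alpha<0$ and $\E[S^\alpha]=\infty$. There we have shown that the queue is not tight on the diffusive scale, but we have not classified its limits on other scales. The identity \eqref{eq:little} still holds in that case, and suggests that a nonlinear time change is needed. In Theorem \ref{th:doa} we have also required the usual regularity of the norming sequences.

The converse statements use a positive head start in an essential way, since a heavily underloaded queue that starts empty reveals nothing about its input in the limit. Finally, our results describe the set of vertices reachable from the initial customers in the graph of Remark \ref{rem:graph}. It would be interesting to know what its strongly connected components look like in the phases of Theorem \ref{th:doa}.

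\end{document}
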